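\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}{Fact}

\newcommand\dom{\mathop{\mathrm{dom}}}
\newcommand\N{{\mathbb N}}
\newcommand\PP{{\mathcal P}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\RR{{\mathcal R}}
\newcommand\MM{{\mathcal M}}
\newcommand\EE{{\mathcal E}}
\newcommand\sd{\mathbin{\triangle}}

\title{Reflection principle for invariant measures and Sierpi\'nski's extension problem for arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that every non-zero $\sigma$-finite left invariant measure on an uncountable group has a proper left invariant extension. This solves Sierpi\'nski's extension problem for all groups. The same holds for two-sided invariant measures. Both results follow from a reflection principle: for a wide class of permutation groups, a maximal invariant measure can exist only if a countable subgroup accounts for the whole action, up to null sets. We also answer two questions of Kharazishvili by showing that every uncountable group is a countable union of absolutely negligible sets and contains an absolutely non-measurable set.
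\end{abstract}

By a {\em measure\/} on a set $X$ we mean a non-zero, $\sigma$-finite, countably additive measure $\mu$ defined on some $\sigma$-algebra $\dom\mu$ of subsets of $X$. Given a group $\Gamma$ of permutations of $X$, such a measure is called:
\begin{itemize}
\item[(a)] {\em quasi-invariant\/} if every $\gamma\in\Gamma$ preserves both $\dom\mu$ and the family of sets of measure zero,
\item[(b)] {\em invariant\/} if, in addition, $\mu(\gamma A)=\mu(A)$ for all $\gamma\in\Gamma$ and $A\in\dom\mu$,
\item[(c)] {\em maximal\/} (quasi-)invariant if it is (quasi-)invariant and has no proper (quasi-)invariant extension.
\end{itemize}
When $X$ is a group and $\Gamma$ is not specified, $\Gamma$ is the group of left translations.

Following Kharazishvili (see \cite{Kh04,Kh05}), we call a set $A\subseteq X$ {\em absolutely negligible\/} if every quasi-invariant measure has a quasi-invariant extension, and every invariant measure has an invariant extension, in which $A$ has measure zero. We call $A$ {\em absolutely non-measurable\/} if it lies in the domain of no quasi-invariant measure.

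\begin{fact}\label{fact:cover}
If $X$ is a countable union of absolutely negligible sets, then $X$ carries no maximal invariant and no maximal quasi-invariant measure.
\end{fact}
\begin{proof}
A maximal measure would give measure zero to each of these sets, and hence to $X$.
\end{proof}

In the 1930s Sierpi\'nski asked whether Lebesgue measure has a maximal isometry invariant extension; see \cite{Sz}. Pkhakadze and Hulanicki \cite{H} gave a negative answer assuming that no real-valued measurable cardinal is $\le 2^{\aleph_0}$. The assumption was removed by Kharazishvili \cite{Kh77} for the line and by Ciesielski and Pelc \cite{CP} for all Euclidean spaces. Pelc \cite{P} studied the problem for abstract groups and solved it for Abelian ones. The next result extends his theorem.

\begin{fact}\label{fact:solvable}
{\rm (Kharazishvili \cite{Kh05})}
Every uncountable solvable group is a countable union of absolutely negligible sets.
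\end{fact}

Absolutely non-measurable sets are also known to exist in uncountable Abelian and solvable groups; see \cite{Kh04,Kh13}. For an arbitrary uncountable group $G$ this leaves three problems, whose history can be traced in \cite{P,Z,Kh05,Kh13}:
\begin{itemize}
\item[(P1)] Does every invariant measure on $G$ have a proper invariant extension?
\item[(P2)] Is $G$ a countable union of absolutely negligible sets?
\item[(P3)] Does $G$ contain an absolutely non-measurable set?
\end{itemize}
Hulanicki's method settles (P1) when no real-valued measurable cardinal is $\le|G|$. As far as we know, all three problems have remained open in general. We answer them positively, in ZFC, in Corollary \ref{cor:groups} and Theorems \ref{thm:cover} and \ref{thm:nonmeasurable}.

Our approach to (P1) has a parallel in the treatment of Markov's problem by Dikranjan and Shakhmatov \cite{DS}. They use a closing off argument to reflect the Zariski closure of a group to a club of countable subgroups, and so reduce a question about an uncountable group to the countable case. We reflect the action of $\Gamma$ on a measure space to a countable subgroup, and follow them in stating the result in terms of clubs (Theorems \ref{thm:reflection} and \ref{thm:characterization}). The argument is not limited to free actions. In particular, it applies to two-sided invariant measures, which are not covered by (P1) or (P2).

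\section{Negligible sets and weakly maximal measures}\label{sec:negligible}

In Sections \ref{sec:negligible}, \ref{sec:reflection} and \ref{sec:characterization}, $\Gamma$ is a group of permutations of $X$ and $\mu$ is a quasi-invariant measure on $X$. ``Countable'' means ``at most countable''. A set is {\em measurable\/} if it belongs to $\dom\mu$, and {\em null\/} if it is contained in a set of measure zero. The null sets form a $\Gamma$-invariant $\sigma$-ideal that does not contain $X$. The measure is {\em complete\/} if all null sets are measurable. For $S\subseteq\Gamma$ and $A\subseteq X$ we put $SA=\bigcup_{\gamma\in S}\gamma A$.

Since $\mu$ is $\sigma$-finite, there is a probability measure $\lambda$ with the same domain and the same null sets as $\mu$. This has two standard consequences.

\begin{lemma}\label{lem:ccc}
\begin{itemize}
\item[(i)] If $\{A_i:i\in I\}$ are sets of positive measure and $A_i\cap A_j$ is null whenever $i\ne j$, then $I$ is countable.
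\item[(ii)] Every family $\mathcal A$ of measurable sets has a countable subfamily $\mathcal A_0$ such that $A\setminus\bigcup\mathcal A_0$ is null for all $A\in\mathcal A$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At most $n$ indices $i$ satisfy $\lambda(A_i)\ge 1/n$.

(ii) Choose a countable $\mathcal A_0$ for which $\lambda(\bigcup\mathcal A_0)$ is as large as possible.
\end{proof}

\begin{definition}
{\rm
\begin{itemize}
\item[(i)] A set $A\subseteq X$ is {\em $\mu$-negligible\/} if, for every countable $S\subseteq\Gamma$, all measurable subsets of $SA$ have measure zero.
\item[(ii)] The measure $\mu$ is {\em weakly maximal\/} if every $\mu$-negligible set is measurable.
\end{itemize}
}
\end{definition}

Null sets are $\mu$-negligible, so a weakly maximal measure is complete. The following extension method is due to Marczewski \cite{Sz}.

\begin{lemma}\label{lem:extension}
If $A$ is $\mu$-negligible, then $\mu$ has a quasi-invariant extension $\mu'$ with $\mu'(A)=0$. If $\mu$ is invariant, then $\mu'$ can be chosen invariant.
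\end{lemma}
\begin{proof}
Let $\mathcal J$ consist of all subsets of the sets $SA$ with $S\subseteq\Gamma$ countable. This is a $\Gamma$-invariant $\sigma$-ideal whose measurable members have measure zero. The sets $B\sd J$ with $B\in\dom\mu$ and $J\in\mathcal J$ form a $\Gamma$-invariant $\sigma$-algebra. Put $\mu'(B\sd J)=\mu(B)$.

If $B\sd J=B'\sd J'$, then $B\sd B'\in\mathcal J$, so $\mu'$ is well defined. If the sets $B_n\sd J_n$ are pairwise disjoint, then $B_m\cap B_n\in\mathcal J$ for $m\ne n$, and $\bigcup_n(B_n\sd J_n)$ differs from $\bigcup_nB_n$ by a member of $\mathcal J$. So $\mu'$ is countably additive. The invariance properties follow from $\gamma(B\sd J)=\gamma B\sd\gamma J$.
\end{proof}

\begin{corollary}\label{cor:weakly}
\begin{itemize}
\item[(i)] Maximal invariant measures and maximal quasi-invariant measures are weakly maximal.
\item[(ii)] A set that is $\mu$-negligible for every quasi-invariant measure $\mu$ is absolutely negligible.
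\end{itemize}
\end{corollary}

A set $W\subseteq X$ is {\em almost invariant\/} if $\gamma W\sd W$ is null for every $\gamma\in\Gamma$. Since $W\setminus\gamma W=\gamma(\gamma^{-1}W\setminus W)$, it suffices that $\gamma W\setminus W$ be null for every $\gamma\in\Gamma$.

\begin{lemma}\label{lem:almost}
Assume that $\mu$ is weakly maximal.
\begin{itemize}
\item[(i)] If $A$ is not null, then there is a countable $S\subseteq\Gamma$ such that $SA$ contains a measurable almost invariant set of positive measure.
\item[(ii)] Every almost invariant set is measurable.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A $\mu$-negligible set is measurable, and hence has measure zero. So $A$ is not $\mu$-negligible, and there are a countable $S_0\subseteq\Gamma$ and a set $B\subseteq S_0A$ of positive measure. By Lemma \ref{lem:ccc}(ii), there is a countable $T\subseteq\Gamma$ such that $\gamma B\setminus TB$ is null for all $\gamma\in\Gamma$. Then $TB$ is an almost invariant subset of $TS_0A$ of positive measure.

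(ii) Let $W$ be almost invariant. By Lemma \ref{lem:ccc}(ii), there is a measurable $W_0\subseteq W$ that contains every measurable subset of $W$ up to a null set. Let $\gamma\in\Gamma$. The set $\gamma W_0\setminus W$ is null, so $\gamma W_0\cap W$ is measurable by completeness. Hence $\gamma W_0\setminus W_0$ is null. This shows that $W_0$ and $W_1=W\setminus W_0$ are almost invariant.

Let $S\subseteq\Gamma$ be countable and let $B\subseteq SW_1$ be measurable. Then $B\setminus W_1$ is null. So $B\cap W_1$ is a measurable subset of $W$ disjoint from $W_0$, and it is null too. Thus $W_1$ is $\mu$-negligible, hence measurable, and so is $W=W_0\cup W_1$.
\end{proof}

\section{Tame groups of permutations}

We identify a permutation $\sigma$ of $X$ with its graph. Its {\em trace\/} on a set $P\subseteq X$ is the injective partial map $\sigma_P=\sigma\cap(P\times P)$.

\begin{definition}
{\rm
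A set $\Sigma$ of permutations of $X$ is {\em tame\/} if $|\{\sigma_P:\sigma\in\Sigma\}|\le|P|$ for every uncountable $P\subseteq X$. A {\em tame group\/} is a group generated by a tame set.
}
\end{definition}

Countable sets, subsets of tame sets and countable unions of tame sets are clearly tame.

\begin{lemma}\label{lem:sharp}
If there is $n\ge1$ such that any two distinct members of $\Sigma$ agree at fewer than $n$ points, then $\Sigma$ is tame.
\end{lemma}
\begin{proof}
A trace $\sigma_P$ either has fewer than $n$ elements or contains an $n$-element subset of $P\times P$, and such a subset determines $\sigma$. An uncountable set $P\times P$ has only $|P|$ finite subsets.
\end{proof}

\begin{corollary}\label{cor:tame}
Every group acting freely is tame. If $G$ is a group, then every group generated by some left translations of $G$, some right translations of $G$ and possibly the inversion $x\mapsto x^{-1}$ is tame.
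\end{corollary}

\begin{lemma}\label{lem:zariski}
Let $K$ be a field and $X\subseteq K^n$. The set of permutations of $X$ whose graphs are closed in $X\times X$ for the Zariski topology is tame.
\end{lemma}
\begin{proof}
Let $P\subseteq X$ be uncountable, and let $k$ be the subfield generated by the coordinates of its points. Then $|k|=|P|$. Expand the coefficients of a polynomial over $K$ in a basis of $K$ over $k$. This shows that its zeros in $k^{2n}$ are the common zeros of finitely many polynomials over $k$. So each trace $\sigma_P$ is the set of zeros in $P\times P$ of an ideal of $k[x_1,\dots,x_{2n}]$. By Hilbert's basis theorem, there are at most $|k|$ such ideals.
\end{proof}

\section{Reflection principle for weakly maximal measures}\label{sec:reflection}

A family of countable subsets of $\Gamma$ is a {\em club\/} if it is closed under unions of increasing sequences and every countable subset of $\Gamma$ is contained in one of its members. We write $\mathcal S(\Gamma)$ for the club of countable subgroups of $\Gamma$. If $\PP$ is a partition, then $\PP(x)$ denotes its member containing $x$.

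We begin with the closing off argument. It resembles the one in \cite[Section 3]{DS}.

\begin{lemma}\label{lem:closing}
Let $P$ be a set of uncountable cardinality $\kappa$, and let $\Phi$ be a family of at most $\kappa$ injective partial maps from $P$ to $P$. Then $P$ has a partition $\QQ$ into sets of size $<\kappa$ such that, for every $\varphi\in\Phi$,
$$
|\{x\in\dom\varphi:\varphi(x)\notin\QQ(x)\}|<\kappa.
$$
\end{lemma}
\begin{proof}
We may assume $\Phi\ne\emptyset$. Write $P=\{p_\xi:\xi<\kappa\}$ and $\Phi=\{\varphi_\xi:\xi<\kappa\}$, with repetitions allowed. For $\alpha<\kappa$, let $P_\alpha$ be the smallest set that contains $\{p_\xi:\xi<\alpha\}$ and is closed under $\varphi_\xi$ and $\varphi_\xi^{-1}$ for all $\xi<\alpha$. Then $P_0=\emptyset$ and $|P_\alpha|\le|\alpha|+\aleph_0<\kappa$. The chain of these sets is increasing, is continuous at limit ordinals, and has union $P$. So the non-empty sets $P_{\alpha+1}\setminus P_\alpha$ form a partition $\QQ$ of $P$.

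Let $x\in\dom\varphi_\xi\setminus P_{\xi+1}$. Then $x\in P_{\alpha+1}\setminus P_\alpha$ for some $\alpha>\xi$. Both $P_\alpha$ and $P_{\alpha+1}$ are closed under $\varphi_\xi^{\pm1}$, so $\varphi_\xi(x)\in P_{\alpha+1}\setminus P_\alpha$. Thus the exceptional set of $\varphi_\xi$ lies in $P_{\xi+1}$.
\end{proof}

\begin{definition}
{\rm
For a partition $\PP$ of $X$ and $\gamma\in\Gamma$, put
$$
D(\gamma,\PP)=\{x\in X:\gamma x\notin\PP(x)\}.
$$
We call $\PP$ {\em $\mu$-invariant\/} if $D(\gamma,\PP)$ is null for every $\gamma\in\Gamma$.
}
\end{definition}

Since $D(\gamma^{-1},\PP)=\gamma D(\gamma,\PP)$ and $D(\gamma\delta,\PP)\subseteq D(\delta,\PP)\cup\delta^{-1}D(\gamma,\PP)$, it suffices to check this condition on a generating set. Every union $W$ of members of a $\mu$-invariant partition is almost invariant, because $\gamma W\setminus W\subseteq\gamma D(\gamma,\PP)$.

\begin{lemma}\label{lem:refine}
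Assume that $\Gamma$ is tame and $\mu$ is weakly maximal. Every $\mu$-invariant partition $\PP$ of $X$ has a $\mu$-invariant refinement $\PP'$ such that $|\PP'(x)|<|\PP(x)|$ whenever $\PP(x)$ is uncountable.
\end{lemma}
\begin{proof}
Let $\PP^*$ be the family of uncountable members of $\PP$. Call a set $A\subseteq\bigcup\PP^*$ {\em small\/} if $|A\cap P|<|P|$ for every $P\in\PP^*$. Let $\EE$ be a maximal disjoint family of small, measurable, almost invariant sets of positive measure. By Lemma \ref{lem:ccc}(i), $\EE$ is countable, so $E=\bigcup\EE$ is almost invariant. We first show that
\begin{equation}\label{eq:small}
A\setminus E\mbox{ is null for every small set }A.
\end{equation}

Suppose that a small set $A$ is disjoint from $E$ and is not null. By Lemma \ref{lem:almost}(i), there are a countable $S\subseteq\Gamma$ and a measurable almost invariant set $B\subseteq SA$ of positive measure. Put
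$$
A'=\bigcup_{\gamma\in S}\gamma\bigl(A\setminus D(\gamma,\PP)\bigr).
$$
Then $A'\subseteq\bigcup\PP^*$, and $A'\cap P\subseteq S(A\cap P)$ for each $P\in\PP^*$. As $P$ is uncountable, $|A'\cap P|\le\aleph_0\cdot|A\cap P|<|P|$. So $A'$ is small. The set $SA\setminus A'$ is null because $\PP$ is $\mu$-invariant. The set $SA\cap E$ is null because $E$ is almost invariant and disjoint from $A$. Therefore $(B\cap A')\setminus E$ differs from $B$ by a null set. It is thus a small, measurable, almost invariant set of positive measure disjoint from $E$. This contradicts the maximality of $\EE$ and proves (\ref{eq:small}).

Let $\Sigma$ be a tame set generating $\Gamma$. For $P\in\PP^*$, apply Lemma \ref{lem:closing} to $\Phi=\{\sigma_P:\sigma\in\Sigma\}$ to obtain a partition $\QQ_P$ of $P$. Let $\PP'$ consist of the countable members of $\PP$ together with the non-empty sets among
$$
P\cap F\quad(P\in\PP^*,\ F\in\EE)
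\qquad\mbox{and}\qquad
Q\setminus E\quad(P\in\PP^*,\ Q\in\QQ_P).
$$
This partition refines $\PP$ and splits each $P\in\PP^*$ into sets of size $<|P|$.

Fix $\sigma\in\Sigma$. By the choice of the partitions $\QQ_P$, the set
$$
A_\sigma=\bigcup_{P\in\PP^*}\{x\in P:\sigma x\in P\setminus\QQ_P(x)\}
$$
is small. From the definition of $\PP'$ we get
$$
D(\sigma,\PP')\subseteq D(\sigma,\PP)\cup\bigcup_{F\in\EE}(F\sd\sigma^{-1}F)\cup(A_\sigma\setminus E).
$$
The right-hand side is null by (\ref{eq:small}). Hence $\PP'$ is $\mu$-invariant.
\end{proof}

Iterating a decomposition until all pieces become countable is a device that goes back to Davies \cite{D}. Here the decomposition at each step depends on the measure.

\begin{lemma}\label{lem:countable}
If $\Gamma$ is tame and $\mu$ is weakly maximal, then $X$ has a $\mu$-invariant partition into countable sets.
\end{lemma}
\begin{proof}
Put $\PP_0=\{X\}$, and obtain $\PP_{n+1}$ from $\PP_n$ by Lemma \ref{lem:refine}. There is no infinite strictly decreasing sequence of cardinals, so for every $x$ some $\PP_n(x)$ is countable. The sets $\QQ(x)=\bigcap_n\PP_n(x)$ therefore form a partition $\QQ$ into countable sets. For every $\gamma\in\Gamma$, the set $D(\gamma,\QQ)=\bigcup_nD(\gamma,\PP_n)$ is null.
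\end{proof}

We can now prove the reflection principle.

\begin{theorem}\label{thm:reflection}
If $\Gamma$ is tame and $\mu$ is weakly maximal, then the family
$$
\RR_\mu=\bigl\{\Delta\in\mathcal S(\Gamma):\{x\in X:\gamma x\notin\Delta x\}\mbox{ is null for every }\gamma\in\Gamma\bigr\}
$$
is a club.
\end{theorem}
\begin{proof}
A countable subgroup containing a member of $\RR_\mu$ belongs to $\RR_\mu$. So it is enough to find one member.

Let $\QQ$ be given by Lemma \ref{lem:countable}. Split $X$ into sets $Y_n$, $n\in\N$, each meeting every member of $\QQ$ in at most one point. For $A\subseteq X$, put $[A]=\bigcup_{x\in A}\QQ(x)$. This set is almost invariant, hence measurable by Lemma \ref{lem:almost}(ii). For $m,n\in\N$ and $\gamma\in\Gamma$, define
$$
A_{m,n}(\gamma)=\{x\in Y_m:\gamma x\in Y_n\cap\QQ(x)\}.
$$
By Lemma \ref{lem:ccc}(ii), there are countable sets $S_{m,n}\subseteq\Gamma$ such that
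$$
N_{m,n}(\gamma)=[A_{m,n}(\gamma)]\setminus\bigcup_{\delta\in S_{m,n}}[A_{m,n}(\delta)]
$$
is null for every $\gamma\in\Gamma$. Let $\Delta$ be the subgroup generated by all the sets $S_{m,n}$.

Fix $\gamma\in\Gamma$ and a point $x$ outside the null set $D(\gamma,\QQ)\cup\bigcup_{m,n}N_{m,n}(\gamma)$. Then $x\in A_{m,n}(\gamma)$ for some $m,n$, and so $x\in[A_{m,n}(\delta)]$ for some $\delta\in S_{m,n}$. Since $x$ is the only point of $Y_m\cap\QQ(x)$, we have $x\in A_{m,n}(\delta)$. Now $\gamma x$ and $\delta x$ both lie in $Y_n\cap\QQ(x)$, so $\gamma x=\delta x\in\Delta x$. Thus $\Delta\in\RR_\mu$.
\end{proof}

\section{Characterization of weakly maximal measures and Sierpi\'nski's problem}\label{sec:characterization}

Let $\MM_\mu$ be the family of all $\Delta\in\mathcal S(\Gamma)$ such that every union of $\Delta$-orbits is measurable.

\begin{theorem}\label{thm:characterization}
If $\Gamma$ is tame, then the following conditions are equivalent:
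\begin{itemize}
\item[(i)] $\mu$ is weakly maximal;
\item[(ii)] $\mu$ is complete and $\RR_\mu\cap\MM_\mu$ contains a club;
\item[(iii)] $\mu$ is complete and $\MM_\mu\ne\emptyset$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\to$(ii). If $\Delta\in\RR_\mu$, then the partition into $\Delta$-orbits is $\mu$-invariant. So all unions of $\Delta$-orbits are almost invariant, and Lemma \ref{lem:almost}(ii) gives $\RR_\mu\subseteq\MM_\mu$. Now apply Theorem \ref{thm:reflection}.

(ii)$\to$(iii) is clear.

(iii)$\to$(i). Let $\Delta\in\MM_\mu$ and let $A$ be $\mu$-negligible. The set $\Delta A$ is measurable, so it has measure zero. By completeness, $A$ is measurable.
\end{proof}

\begin{corollary}\label{cor:universal}
If $\Gamma$ is tame and $\mu$ is weakly maximal, then $\mu$ extends to a measure defined on all subsets of $X$ and having the same null sets as $\mu$.
\end{corollary}
\begin{proof}
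Fix $\Delta\in\MM_\mu$. Split $X$ into sets $Y_n$, $n\in\N$, each meeting every $\Delta$-orbit in at most one point. Let $\lambda$ be a probability measure with the same domain and null sets as $\mu$. For $A\subseteq X$, put
$$
\nu(A)=\sum_{n\in\N}2^{-n}\lambda\bigl(\Delta(A\cap Y_n)\bigr).
$$
If $A$ and $B$ are disjoint subsets of $Y_n$, then $\Delta A$ and $\Delta B$ are disjoint. So $\nu$ is a finite measure on all subsets of $X$. As $\Delta$ is countable, $\nu(A)=0$ exactly when $A$ is null. Apply the Radon--Nikodym theorem to $\mu$ and the restriction of $\nu$ to $\dom\mu$. It gives a measurable $f:X\to(0,\infty)$ with $\mu(B)=\int_Bf\,d\nu$ for all $B\in\dom\mu$. The same formula, for arbitrary $B\subseteq X$, defines the required extension.
\end{proof}

The extension just constructed is quasi-invariant, since it has the same null sets as $\mu$. Together with Corollary \ref{cor:weakly}(i), this yields the following.

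\begin{corollary}\label{cor:quasi}
For a tame group $\Gamma$, a quasi-invariant measure is maximal if and only if it is defined on all subsets of $X$.
\end{corollary}

\begin{theorem}\label{thm:sierpinski}
Let $\Gamma$ be tame. Assume that there is an uncountable set $T\subseteq\Gamma$ such that $\{x\in X:sx=tx\}$ is null for all distinct $s,t\in T$. Then $\mu$ is not weakly maximal. Consequently, $\mu$ has a proper quasi-invariant extension, which can be chosen invariant if $\mu$ is invariant.
\end{theorem}
\begin{proof}
Suppose that $\mu$ is weakly maximal. Take $\Delta\in\RR_\mu$, and let $\tilde\mu$ be the extension from Corollary \ref{cor:universal}. For $t\in T$, the countably many sets
$$
F(t,\delta)=\{x\in X:tx=\delta x\},\qquad\delta\in\Delta,
$$
cover $X$ up to a null set. So one of them has positive $\tilde\mu$-measure. Hence there is a single $\delta\in\Delta$ such that $\tilde\mu(F(t,\delta))>0$ for uncountably many $t\in T$. For distinct $s,t\in T$, the set $F(s,\delta)\cap F(t,\delta)$ is null. This contradicts Lemma \ref{lem:ccc}(i) for $\tilde\mu$. The last assertion follows from Lemma \ref{lem:extension}.
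\end{proof}

Our next corollary solves (P1), together with its two-sided version.

\begin{corollary}\label{cor:groups}
Let $G$ be an uncountable group. Let $\Gamma$ be the group generated by either
\begin{itemize}
\item[(a)] the left translations of $G$, or
\item[(b)] the left and right translations of $G$, or
\item[(c)] the left and right translations of $G$ and the inversion.
\end{itemize}
Then every $\Gamma$-invariant measure on $G$ has a proper $\Gamma$-invariant extension. The same is true for quasi-invariant measures.
\end{corollary}
\begin{proof}
The group $\Gamma$ is tame by Corollary \ref{cor:tame}. Apply Theorem \ref{thm:sierpinski}, with the left translations as $T$.
\end{proof}

On a countable group the counting measure is maximal. So the conclusion of Corollary \ref{cor:groups} holds precisely for uncountable groups.

\begin{corollary}
If $G$ and $\Gamma$ are as in Corollary \ref{cor:groups}, then every proper $\Gamma$-invariant $\sigma$-ideal $\mathcal I$ on $G$ is strictly contained in another one.
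\end{corollary}
\begin{proof}
Give measure $0$ to the members of $\mathcal I$ and measure $1$ to their complements. By Theorem \ref{thm:sierpinski}, this invariant measure has a negligible set $A\notin\mathcal I$. Take the null sets of the extension provided by Lemma \ref{lem:extension}.
\end{proof}

\begin{remark}
{\rm
By Lemma \ref{lem:zariski}, Theorem \ref{thm:sierpinski} applies to groups generated by permutations with Zariski closed graphs, over any field. For $X=\mathbb R^n$ this recovers the theorem of Ciesielski and Pelc \cite{CP}. Groups of rational transformations of $\mathbb R^n$ were treated by Ciesielski \cite{C}.
}
\end{remark}

\section{Coverings by absolutely negligible sets}

For free actions there is a decomposition that does not depend on the measure. It rests on a normal form that Protasov \cite{Pr} used to partition groups into small sets; see also \cite{BPS}.

Let $G=\{g_\xi:\xi<\kappa\}$ be a group of uncountable cardinality $\kappa$. For $\alpha<\kappa$, let $G_\alpha$ be the subgroup generated by $\{g_\xi:\xi<\alpha\}$. These subgroups form a continuous increasing chain with union $G$, and $|G_\alpha|<\kappa$. In particular, each $G_\alpha$ has uncountable index. Choose a set $R_\alpha$ of representatives of the right cosets $G_\alpha r$ contained in $G_{\alpha+1}\setminus G_\alpha$.

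\begin{lemma}\label{lem:normal}
Let $\beta<\kappa$. Every $g\in G$ has a unique expression
\begin{equation}\label{eq:normal}
g=h\,r_k\cdots r_1,
\end{equation}
where $k\ge0$, $h\in G_\beta$, $r_i\in R_{\alpha_i}$ and $\alpha_1>\dots>\alpha_k\ge\beta$.
\end{lemma}
\begin{proof}
If (\ref{eq:normal}) holds with $k\ge1$, then $hr_k\cdots r_2\in G_{\alpha_1}$, and so
$$
g\in G_{\alpha_1}r_1\subseteq G_{\alpha_1+1}\setminus G_{\alpha_1}.
$$
Thus for $g\in G_\beta$ the only expression has $k=0$. For $g\notin G_\beta$, the displayed condition holds for exactly one $\alpha_1\ge\beta$ and one $r_1\in R_{\alpha_1}$. Since $gr_1^{-1}\in G_{\alpha_1}$, induction on the least $\alpha$ with $g\in G_\alpha$ gives a unique expression for $gr_1^{-1}$. All its indices are below $\alpha_1$, again by the displayed condition.
\end{proof}

In the notation of (\ref{eq:normal}), put $d_\beta(g)=k$ and $\pi_\beta(g)=r_k\cdots r_1$. By uniqueness:
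\begin{itemize}
\item[(A)] $d_\beta(g)$ and $\pi_\beta(g)$ depend only on the coset $G_\beta g$, and $g\in G_\beta\pi_\beta(g)$;
\item[(B)] if $\beta\le\gamma<\kappa$, then $d_\gamma(g)\le d_\beta(g)$, and equality implies $\pi_\gamma(g)=\pi_\beta(g)$.
\end{itemize}
Indeed, the expression for $\gamma$ arises from that for $\beta$ by absorbing into $h$ the factors with $\alpha_i<\gamma$. For $n\in\N=\{0,1,\dots\}$ and $\beta<\kappa$, define
$$
B(n,\beta)=\{g\in G:d_\beta(g)<n\}.
$$

\begin{lemma}\label{lem:overlap}
Let $\beta\le\gamma<\kappa$, and let $s,t\in G_\gamma$ satisfy $sG_\beta\ne tG_\beta$. Then
$$
sB(n+1,\beta)\cap tB(n+1,\beta)\subseteq B(n,\gamma).
$$
\end{lemma}
\begin{proof}
Let $z=sg=tg'$ with $d_\beta(g)\le n$ and $d_\beta(g')\le n$. Suppose that $d_\gamma(z)\ge n$. By (A), $d_\gamma(g)=d_\gamma(g')=d_\gamma(z)\ge n$. So equality holds in (B) for both $g$ and $g'$, and
$$
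\pi_\beta(g)=\pi_\gamma(g)=\pi_\gamma(z)=\pi_\gamma(g')=\pi_\beta(g').
$$
By (A), $t^{-1}s=g'g^{-1}\in G_\beta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cover}
If an uncountable group $G$ acts freely on a non-empty set $X$, then $X$ is a countable union of absolutely negligible sets. In particular, this holds for $X=G$.
\end{theorem}
\begin{proof}
Let $Y$ contain exactly one point of each orbit, so that $(g,y)\mapsto gy$ is a bijection of $G\times Y$ onto $X$. Let $\mu$ be any quasi-invariant measure. By Corollary \ref{cor:weakly}(ii), it suffices to cover $X$ by countably many $\mu$-negligible sets that do not depend on $\mu$.

First assume that $\kappa=|G|$ has countable cofinality. Then countably many of the sets $G_\alpha Y$ cover $X$. If $S\subseteq G$ is countable, then $SG_\alpha Y\subseteq HY$, where $H$ is the subgroup generated by $S\cup G_\alpha$. As $|H|<\kappa$, the set $HY$ has uncountably many pairwise disjoint translates. By Lemma \ref{lem:ccc}(i), it contains no set of positive measure. So $G_\alpha Y$ is $\mu$-negligible.

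Now assume that $\kappa$ has uncountable cofinality. We show by induction on $n$ that no set $B(n,\beta)Y$, $\beta<\kappa$, contains a set of positive measure. For $n=0$ these sets are empty. Assume the claim for $n$, and let $A\subseteq B(n+1,\beta)Y$ be measurable. Choose an uncountable set $T\subseteq G$ whose members lie in distinct left cosets of $G_\beta$. For distinct $s,t\in T$, Lemma \ref{lem:overlap} gives $sA\cap tA\subseteq B(n,\gamma)Y$ for some $\gamma<\kappa$. This intersection is measurable, so it has measure zero by the inductive hypothesis. By Lemma \ref{lem:ccc}(i) and quasi-invariance, $\mu(A)=0$. The claim follows.

The sets $B(n,0)Y$, $n\in\N$, cover $X$. Every countable $S\subseteq G$ lies in some $G_\beta$. By (B) and (A), we then have $SB(n,0)\subseteq SB(n,\beta)\subseteq B(n,\beta)$. By the claim, each $B(n,0)Y$ is $\mu$-negligible.
\end{proof}

This solves (P2). In view of Fact \ref{fact:cover}, it also gives a second proof of case (a) of Corollary \ref{cor:groups}.

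\section{Connections with absolutely non-measurable sets}

Kharazishvili and, independently, Erd\H{o}s and Mauldin \cite{EM} proved that no invariant measure on an uncountable group is defined on all subsets. Solecki \cite{So} showed that for each such measure $\mu$ some set is non-measurable in all invariant extensions of $\mu$. We now find one set that works for all measures at once, which solves (P3). Only a chain of countable subgroups of length $\omega_1$ is needed.

\begin{theorem}\label{thm:nonmeasurable}
Let an uncountable group $G$ act freely on a non-empty set $X$, and let $S$ be a countably infinite subgroup of $G$. Then there is an absolutely non-measurable set $Z\subseteq X$ that meets every $S$-orbit in exactly one point.
\end{theorem}
\begin{proof}
Build a continuous chain of countable subgroups $H_\xi$, $\xi<\omega_1$, as follows. Put $H_0=S$, choose $t_\xi\in G\setminus H_\xi$, and let $H_{\xi+1}$ be generated by $H_\xi$ and $t_\xi$. Put
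$$
H=\bigcup_{\xi<\omega_1}H_\xi,\qquad
L_\beta=H_{\beta+1}\setminus H_\beta,\qquad
T_\beta=\{t_\xi:\xi<\beta\}\subseteq H_\beta.
$$
If $\eta<\xi$, then $St_\eta\subseteq H_\xi$, so $t_\xi\notin St_\eta$. Hence, for $g\in L_\beta$, the set $T_\beta g$ lies in $L_\beta$ and meets each right coset of $S$ in at most one point.

Fix $\beta<\omega_1$. Write $L_\beta=\{u_i:i\in\N\}$, and let $C_0,C_1,\dots$ be a finite or infinite list, without repetitions, of the right cosets of $S$ contained in $L_\beta$. Each $C_n$ is infinite, so we can choose
$$
v_n\in C_n\setminus\bigcup_{i\le n}T_\beta u_i.
$$
Let $V_\beta$ be the set of these points. Then
\begin{equation}\label{eq:finite}
V_\beta\cap T_\beta g\mbox{ is finite for every }g\in L_\beta.
\end{equation}
The set $V=\{e\}\cup\bigcup_{\beta<\omega_1}V_\beta$ contains exactly one point of each right coset of $S$ in $H$. Let $Y$ contain exactly one point of each $H$-orbit, and put $Z=VY$. Then $Z$ meets every $S$-orbit in exactly one point.

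Suppose that $Z\in\dom\mu$ for a quasi-invariant measure $\mu$. Let $\lambda$ be a probability measure with the same domain and null sets. Since $SZ=X$, the set $Z$ is not null, and so $\lambda(t_\xi^{-1}Z)>0$ for all $\xi<\omega_1$. There are therefore $\varepsilon>0$ and distinct ordinals $\xi_k$, $k\in\N$, with $\lambda(t_{\xi_k}^{-1}Z)\ge\varepsilon$. The measurable set
$$
W=\{x\in X:t_{\xi_k}x\in Z\mbox{ for infinitely many }k\}
$$
satisfies $\lambda(W)\ge\varepsilon$.

Choose $\alpha<\omega_1$ above all $\xi_k$. Let $x=gy\in W$, where $g\in H$ and $y\in Y$. If $g\in L_\beta$ with $\beta\ge\alpha$, then infinitely many of the distinct points $t_{\xi_k}g\in T_\beta g$ belong to $V\cap L_\beta=V_\beta$. This is impossible by (\ref{eq:finite}). So $W\subseteq H_\alpha Y$. Since $H_\alpha$ has uncountable index in $H$, the set $W$ has uncountably many pairwise disjoint translates. This contradicts Lemma \ref{lem:ccc}(i).
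\end{proof}

\begin{corollary}
Every uncountable group can be partitioned into countably many left translates of one absolutely non-measurable set.
\end{corollary}

\section{Final remarks and open questions}

\begin{remark}\label{rem:sym}
{\rm
Tameness cannot be omitted from Corollary \ref{cor:quasi} or Theorem \ref{thm:sierpinski}. Let $X$ be a group of size $\aleph_1$, and let $\Gamma$ consist of all its permutations. The left translations provide a set $T$ as in Theorem \ref{thm:sierpinski}. Give measure $0$ to the countable sets and measure $1$ to their complements. If both $A$ and $X\setminus A$ are uncountable, then each of them has uncountably many pairwise disjoint images under $\Gamma$. By Lemma \ref{lem:ccc}(i), no quasi-invariant measure has $A$ in its domain. So our measure is maximal in both senses.
}
\end{remark}

\begin{remark}
{\rm
Corollary \ref{cor:quasi} has no analogue for invariant measures. Let $\mathbb Q$ act on itself by translations. The atoms of an invariant $\sigma$-algebra on $\mathbb Q$ are the cosets of a subgroup, and every proper subgroup has infinite index. So the probability measure with domain $\{\emptyset,\mathbb Q\}$ is a maximal invariant measure. For a detailed study of countable groups, see \cite{KZ}.
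}
\end{remark}

The permutations in Remark \ref{rem:sym} may have many fixed points. This suggests the first question.

\begin{question}
Is there, in ZFC, an uncountable group $\Gamma$ of permutations with a maximal invariant measure for which the set of fixed points of each non-identity element of $\Gamma$ is null?
\end{question}

By Theorem \ref{thm:sierpinski}, such a group cannot be tame.

The negligible set produced by Theorem \ref{thm:sierpinski} depends on the measure, whereas the sets in Theorem \ref{thm:cover} do not. We do not know whether the two results have a common strengthening.

\begin{question}
Is every uncountable group a countable union of sets that are absolutely negligible for the group generated by its left and right translations?
\end{question}

\end{document}
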